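\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\newcommand{\omegagw}{\Omega_{\rm gw}}
\newcommand{\mc}{\mathcal{M}_c}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Cosmology without a Merger-Rate Model from the High-Frequency\\
Fluctuations of the Stochastic Gravitational-Wave Background}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The mean spectrum of the background from merging neutron stars depends only
on the ratio of the merger rate to the Hubble rate, so it constrains
cosmology only through a model of the former. We show that the fluctuations
of the background remove this limitation. For a non-evolving source
population known up to its mass scale, any two consecutive cumulant spectra
determine that scale, the expansion history and the merger rate, with no
parametric form for either function of redshift. The full sequence of
cumulants also determines an unknown mass distribution. We construct
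estimators that are valid for every rate history and derive their variance,
including shot noise. In an analytic benchmark with a single chirp mass, a
sharp spectral cutoff, $10^5$ mergers at $z<2$ and a kHz sensitivity of
$10^{-11}$, the error on $H_0$ is $1.9\%$ when the mass is fitted and $0.4\%$
when it is known. The existing forecast at this sensitivity is $6.5\%$ and
requires a population-synthesis model of the rate.
\end{abstract}

\maketitle

\section{Introduction}

Current gravitational-wave (GW) catalogs contain a small fraction of the
compact binaries that merge in the Universe. Together, all these mergers form
a stochastic gravitational-wave background (SGWB), which is searched for by
cross-correlating detectors \cite{AllenRomano}. It is usually described by
\begin{equation}
\omegagw(f)=\frac{1}{\rho_c}\frac{d\rho_{\rm gw}}{d\ln f},
\end{equation}
where $\rho_{\rm gw}$ is the GW energy density and $\rho_c$ is the critical
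density. For binary neutron stars (BNS), $\omegagw$ grows as $f^{2/3}$ until
the redshifted end of the signal produces a peak in the kHz band.

Capurri, Lapi, Spera and Baccigalupi \cite{Capurri} proposed this peak as a
cosmological probe. They fitted the chirp mass $\mc$, the common envelope
efficiency $\alpha$ and the Hubble constant $H_0$ to mock measurements of
$\omegagw$. For kHz sensitivities of $10^{-11}$, $5\times10^{-12}$ and
$2.5\times10^{-12}$, they found errors on $H_0$ of $6.5\%$, $3.2\%$ and
$1.6\%$. Their merger rate is fixed by population synthesis once $\alpha$ is
given. Cousins \emph{et al.}\ \cite{Cousins} and Ferraiuolo \emph{et al.}\
\cite{Ferraiuolo} later combined the mean background with resolved black-hole
binaries, using a parametrized rate. The second study found that the resolved
events supply most of the precision. None of these analyses can extract
cosmology from the background without constraining the rate, because the mean
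spectrum does not separate the number of sources from their distance.

Fluctuations do separate the two. This is the principle of surface brightness
fluctuations, where the variance-to-mean ratio of unresolved starlight gives
the distance of a galaxy \cite{Tonry}. For GWs, Seto \cite{Seto} showed that
fourth-order correlations carry information on the rate and amplitude of weak
bursts. The time dependence and spectral covariance of the SGWB have been
proposed as population probes \cite{Mukherjee,Sah}. Recently, Zhong
\emph{et al.}\ \cite{Zhong} computed the cumulants of the cross-correlation
estimator, and Hisamatsu and Kyutoku \cite{Hisamatsu} studied cumulant ratios
for supermassive binaries. To our knowledge, the cumulants have not been used
to recover the distance--redshift relation.

The aim of this paper is to do so for an arbitrary merger rate. The redshift
information comes from a characteristic source mass, as in the spectral siren
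method \cite{Chernoff,Taylor,Ezquiaga}. Unlike that method, and unlike
Bayesian searches for sub-threshold signals \cite{Smith}, ours fits no
waveform to individual events and has no detection threshold for faint
sources. It uses only the segment-by-segment cross-spectra of a standard
stochastic search.

In Section~\ref{sec:dep} we derive the cumulant spectra and prove that they
determine the expansion history. Section~\ref{sec:methods} constructs the
estimators and their variance. Section~\ref{sec:results} evaluates them in a
benchmark, and Section~\ref{sec:disc} discusses the limits of the results.

\section{Study of physical dependencies}\label{sec:dep}

We label a merger by $u=\ln(1+z)$, by $m=\ln(\mc/\mathcal M_*)$ for a fixed
reference mass $\mathcal M_*$, and by its remaining parameters $\chi$, such
as orientation, mass ratio and tidal parameters. Let $x(f)$ be its fluence
per logarithmic frequency, weighted by the detector response and divided by
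$\rho_c c$. Here $\rho_c$ is evaluated at a fixed reference value of $H_0$
and serves only as a unit. Since mass and redshift rescale a waveform in the
same way,
\begin{equation}\label{eq:x}
x(f)=\frac{e^{y}\,\mathcal E(fe^{y};\chi)}{d_L^2(u)},\qquad y=u+m ,
\end{equation}
where $d_L$ is the luminosity distance and $\mathcal E$ is the source
spectrum. In a flat universe with merger rate density $R$ and Hubble rate
$H$, the number of mergers per unit observer time and unit $u$ is
\begin{equation}\label{eq:n}
n(u)=4\pi c\,e^{-2u}d_L^2(u)\,\frac{R(u)}{H(u)} .
\end{equation}

We make three assumptions.
\begin{enumerate}
\item Mergers form a Poisson process in time. The rate $n$ is any
non-negative integrable function, not identically zero, supported in
$0<u_{\min}\le u\le u_{\max}$.
\item The distribution of $(m,\chi)$ is independent of redshift, and $m$ is
bounded.
\item $\mathcal E$ is known and not identically zero. It satisfies
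$0\le\mathcal E\le{\rm const}\times f^{2/3}$ and vanishes above some fixed
frequency.
\end{enumerate}
The lower limit $u_{\min}$ represents the removal of the nearest events,
without which the variance diverges \cite{Jenkins,Zhong,Hisamatsu}. Since $n$
is arbitrary, any removal that depends only on distance is allowed. We take
$d_L$ to be continuous and strictly increasing, with $d_L(0)=0$.

We define the cumulant spectrum of order $k$ as
\begin{equation}\label{eq:K}
K_k(f_1,\dots,f_k)=\int du\,n(u)\,\E\big[x(f_1)\cdots x(f_k)\,\big|\,u\big].
\end{equation}
The first of these is $K_1=\omegagw$. By Eqs.~(\ref{eq:x}) and (\ref{eq:n}),
the distance cancels in $K_1$, which depends only on $R/H$ \cite{Phinney}.
Any other history $H'$ gives the same mean spectrum if $R'=RH'/H$. No
improvement in sensitivity can lift this degeneracy. By contrast, $K_k$
depends on $R/(Hd_L^{2k-2})$, which leads to our main result.

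\medskip
\noindent\textbf{Theorem.} \emph{Under assumptions 1--3:}

(i) \emph{If the distribution of $(m,\chi)$ is known, then $K_k$ and
$K_{k+1}$, for any one $k\ge1$, determine $n$, and determine $d_L$ almost
everywhere on the set where $n>0$.}

(ii) \emph{If that distribution is known only up to a shift of $m$, the same
holds up to a translation in $u$.}

(iii) \emph{If $m$ is independent of $\chi$, and only the distribution of
$\chi$ is known, the sequence $K_1,K_2,\dots$ determines $n$, $d_L$ and the
distribution of $m$, up to the same translation.}

(iv) \emph{Among distance relations that are analytic for $u\ge0$, the
translation is zero. The mass scale, $H(z)$ at all redshifts, and $R(z)$ over
the retained range are then uniquely determined.}

\medskip
\noindent\emph{Proof.} Substituting Eq.~(\ref{eq:x}) and changing variable to
$fe^y$ gives
\begin{equation}\label{eq:mellin}
\int_0^\infty\! df\,f^{s-1}K_k(f,\dots,f)
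=\Phi_k(s)\!\int\! du\,w_k(u)\,e^{(k-s)u},
\end{equation}
where $w_k=n\,d_L^{-2k}$ and
\begin{equation}
\Phi_k(s)=\E\Big[e^{(k-s)m}\!\int_0^\infty\! df\,f^{s-1}
\mathcal E^k(f;\chi)\Big].
\end{equation}
By assumptions 2 and 3, $\Phi_k$ is analytic for ${\rm Re}\,s>0$ and positive
on the real axis, so its zeros are isolated. On the line $s=k-i\omega$,
Eq.~(\ref{eq:mellin}) therefore gives the Fourier transform of $w_k$ at all
but isolated $\omega$, and by continuity at all $\omega$. Thus $K_k$
determines $w_k$, and
\begin{equation}\label{eq:inv}
d_L^2=\frac{w_k}{w_{k+1}},\qquad n=\frac{w_k^{k+1}}{w_{k+1}^{k}}
\end{equation}
wherever $w_k>0$. This proves (i).

A shift $m\to m+\delta$ multiplies every $\Phi_k(k-i\omega)$ by
$e^{i\omega\delta}$. A second model with the same spectra must then have
$w_k'(u)=w_k(u+\delta)$, and likewise for $k+1$. Equation~(\ref{eq:inv})
gives
\begin{equation}\label{eq:shift}
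n'(u)=n(u+\delta),\qquad d_L'(u)=d_L(u+\delta),
\end{equation}
which proves (ii).

For (iii), $\Phi_k(k-i\omega)$ is $\E[e^{i\omega m}]$ times a known function
with isolated zeros. Dividing Eq.~(\ref{eq:mellin}) by that function gives
$\int q^ke^{i\omega y}\,d\nu(q,y)$, where $q=d_L^{-2}$ and $\nu$ is the rate
of mergers in the $(q,y)$ plane. The variable $q$ lies in a compact interval
away from zero. On such an interval, linear combinations of $q,q^2,\dots$ are
dense in the continuous functions. Hence these integrals, for all $k$ and
$\omega$, determine $\nu$. At fixed $q$ we have $y=u(q)+m$. The conditional
mean of $y$ thus fixes $u(q)$ up to a constant, and its conditional
distribution fixes that of $m$ up to the opposite constant. This is again
Eq.~(\ref{eq:shift}).

For (iv), suppose $\delta>0$, exchanging the models if necessary. The
identity $d_L'(u)=d_L(u+\delta)$ holds on a set of positive measure, so by
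analyticity it holds for all $u\ge0$. At $u=0$ it gives $0=d_L(\delta)>0$, a
contradiction. Hence $\delta=0$. Finally, $c/H=d[d_L/(1+z)]/dz$ gives $H$,
and Eq.~(\ref{eq:n}) gives $R$. \hfill$\square$

\medskip
In particular, the theorem covers the model of Ref.~\cite{Capurri},
\begin{equation}
H^2=H_0^2\big[\Omega_Me^{3u}+(1-\Omega_M)e^{3(1+w)u}\big].
\end{equation}
For $0<\Omega_M<1$ and $w<0$ the two exponentials are linearly independent,
so $H_0$, $\Omega_M$ and $w$ are all determined. The merger rate is now an
output, to which $\alpha$ can be fitted afterwards.

\section{Methods}\label{sec:methods}

We consider two co-located, aligned detectors with equal, independent,
stationary Gaussian noise. An observation of length $T$ is divided into
$N_s=T/\tau$ segments. We treat each merger as lying within one segment, with
uniformly distributed arrival time and overall phase. In frequency bin $b$
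the data are $d_{Ib}=h_b+n_{Ib}$, with $I=1,2$, normalized so that one merger
gives $|h_b|^2=x(f_b)/\tau$.

By Campbell's theorem \cite{Kingman}, a joint cumulant of Poisson sums equals
the expected sum, over events, of the product of the summands. The cumulant
of $d_{1b_1},d^*_{2b_1},\dots,d_{1b_k},d^*_{2b_k}$ is therefore
$\tau^{1-k}K_k$, and the noise does not contribute to it. All the $K_k$ are
thus observable.

For $k\le3$ the usual cross-power $C_b={\rm Re}(d_{1b}d_{2b}^*)$ is enough.
For distinct bins,
\begin{equation}\label{eq:cum}
{\rm cum}(C_{b_1},\dots,C_{b_k})=\tau^{1-k}K_k(f_{b_1},\dots,f_{b_k}).
\end{equation}
To see this, note that at fixed $h$ the $C_b$ are independent with means
$|h_b|^2$, so we may replace $C_b$ by $h_bh_b^*$. A cumulant of such products
is a sum, over partitions of the $2k$ factors that connect all the products,
of products of cumulants of the blocks \cite{Leonov}. The phase average
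removes blocks with unequal numbers of $h$ and $h^*$. For $k\le3$, every
remaining partition with more than one block contains a pair
$\{h_b,h^*_{b'}\}$. The average over arrival time forces $b=b'$, and the
partition is then disconnected. Only the single block survives, which gives
Eq.~(\ref{eq:cum}) even when signals overlap.

The inversion in Eq.~(\ref{eq:inv}) need not be carried out pointwise. We
choose a trial relation $d_{\rm ref}(u)$ and a window $\psi(u)$, and set
$\eta=d_{\rm ref}^2/d_L^2$. We then seek filters $\mathcal F_k$ such that
\begin{equation}\label{eq:filter}
\E\Big[\int d^kf\,\mathcal F_k\,x(f_1)\cdots x(f_k)\,\Big|\,u\Big]
=\psi(u)\,\eta^k(u).
\end{equation}
The measurable quantities $Z_k=T\int d^kf\,\mathcal F_kK_k$ then obey
\begin{equation}\label{eq:sumrule}
Z_{k+1}-Z_k=T\int du\,n\,\psi\,\eta^k(\eta-1).
\end{equation}
At the true cosmology this vanishes for every rate and every window. For
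$\psi\ge0$, the ratio $Z_{k+1}/Z_k$ is a weighted mean of $\eta$, so
localized windows trace a Hubble diagram. If the trial model differs from the
truth only in $H_0$, the ratio is exactly $(H_0/H_{0,\rm ref})^2$.

Suitable filters exist, to any accuracy, for every population. For positive
integers $s_i$, the filter $\prod_if_i^{s_i-1}$ makes the left side of
Eq.~(\ref{eq:filter}) a known positive constant times
$(1+z)^{k-\sum s_i}d_L^{-2k}$. Linear combinations give $d_L^{-2k}$ times any
polynomial in $1/(1+z)$. By the Weierstrass theorem, this polynomial can
match $\psi\,d_{\rm ref}^{2k}$ to any relative accuracy $\epsilon<1$, for
continuous $\psi>0$ on $[u_{\min},u_{\max}]$. Then, for every rate,
\begin{equation}
\frac{1-\epsilon}{1+\epsilon}\min\eta\le\frac{Z_{k+1}}{Z_k}
\le\frac{1+\epsilon}{1-\epsilon}\max\eta .
\end{equation}

We use the orders $2$ and $3$. To obtain the variance, we rescale $C_b$ to
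unit variance in pure noise and call its mean at fixed signal $S_b$.
Expanding $d_{1b}d_{2b}^*$ shows that its variance is $1+\sqrt2S_b$. Let $W$
be the contribution of one segment to $Z_3-Z_2$, which is a polynomial linear
in each $C_b$. Its Taylor expansion about $S$ consists of mutually
uncorrelated terms, so
\begin{equation}\label{eq:var}
\E[W^2|h]=\sum_{j=0}^3\frac1{j!}\sum_{b_1\dots b_j}
(\partial_{b_1}\!\cdots\partial_{b_j}W)^2\prod_{i=1}^j(1+\sqrt2S_{b_i}),
\end{equation}
with the derivatives evaluated at $S$. Let $N$ be the expected number of
mergers in band. To leading order in $N/N_s$, we can neglect segments with
several mergers and the subtraction of sample means. At the true parameters
the variance of $Z_3-Z_2$ is then
\begin{equation}\label{eq:V}
V=N_s\,\E[W^2|{\rm empty}]+N\,\E[W^2|{\rm one\ merger}].
\end{equation}
The segments are independent and $V$ is finite, so the estimator is
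asymptotically Gaussian.

\section{Results}\label{sec:results}

We now evaluate Eq.~(\ref{eq:V}) analytically. We take $\mc=1.25\,M_\odot$
and $H_0=73\ {\rm km\,s^{-1}Mpc^{-1}}$, as in Ref.~\cite{Capurri}, with
$\Omega_M=0.315$ and $w=-1$ held fixed. All binaries have the same mass.
Their inspiral spectrum ends sharply at a source frequency
$f_c\propto1/\mc$, which we place at $5.5$~kHz, the highest frequency used in
Ref.~\cite{Capurri}. With $t_c=G\mc/c^3$, the quadrupole formula gives
\begin{equation}\label{eq:bench}
x(f)=\frac29\,A\,t_c(\pi t_cf)^{2/3}(1+z)^{5/3}
\Big(\frac{c}{H_0d_L}\Big)^2
\end{equation}
for $f<f_c/(1+z)$.

The orientation factor $A$ has unit mean. For an L-shaped detector it is the
product of two independent copies of $\frac52|p^2e^{i\varphi}+(1-p)^2|^2$,
one for the sky position and one for the binary orientation. Here
$p=(1+\cos\theta)/2$ and $\varphi$ are uniformly distributed. Averaging over
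$\varphi$ and then $p$ gives
\begin{equation}
\mu_l\equiv\E[A^l]=\bigg[\frac{(5/2)^l}{4l+1}\sum_{j=0}^l
\binom lj^{2}\Big/\binom{4l}{4j}\bigg]^2 ,
\end{equation}
so that $\mu_2,\dots,\mu_6=2.0408$, $5.9905$, $21.552$, $87.534$, $384.35$.

We use only the band $f_c/3<f<f_c$, which contains the mergers at $z<2$, and
remove those at $z<1/9$. Reference~\cite{Capurri} assigns an error $\sigma_0$
to points spaced by $\Delta f=1$~kHz, which we read as the error in a bin of
that width after $T=1$~yr. We adopt the larger error
$\sigma_0(3f/f_c)^{2/3}$, which makes $S_b$ flat below the cutoff. For
$\tau=0.1$~s there are $N_s=3.156\times10^8$ segments and $B\simeq367$ bins,
and a signal lasts less than $1$~ms in band.

We label mergers by $\xi=3z/[2(1+z)]$ and bins by
$\xi_b=\frac32(1-f_b/f_c)$. Both run from $0$ to $1$, and a merger occupies
the bins with $\xi_b>\xi$. The noise in one bin of one segment is
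$\sigma_0(3f/f_c)^{2/3}\sqrt{T\Delta f}$. Equation~(\ref{eq:bench}) then
gives $S_b=AS_0a(\xi)$ in the occupied bins, where
\begin{equation}
a=1.8\,(1+z)^{5/3}\Big(\frac{c}{H_0d_L}\Big)^2,\quad
S_0=0.462\,\frac{10^{-11}}{\sigma_0}.
\end{equation}

In this model Eq.~(\ref{eq:filter}) has an exact solution. For any smooth
$X_i(\xi)$ with $X_i(1)=0$, define
\begin{equation}\label{eq:Y}
Y_i=\frac1{S_0B}\sum_bg_i(\xi_b)\,C_b,\qquad
g_i=-\frac{d}{d\xi}\frac{X_i}{a},
\end{equation}
with $a$ computed in the trial model. A merger contributes $A\eta X_i(\xi)$
to $Y_i$. We take $X_0=\xi(1-\xi)$ and $X_2=X_0X_3$, and set
\begin{equation}\label{eq:W}
W=\frac{Y_0^2Y_3}{\mu_3}-\frac{Y_0Y_2}{\mu_2}.
\end{equation}
Both terms have the window $\psi=X_0^2X_3$, as required. Where bin indices
coincide in a product, they are moved to the nearest distinct bins. We work
in the limit of large $B$, where sums become integrals and this change has no
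effect.

Suppose that $\ln H_0$ and $\ln\mc$ exceed their trial values by $\gamma$ and
$\delta$. A merger with an observed cutoff corresponding to $y$ then lies at
$u=y-\delta$. To first order, $\eta-1=2(\gamma+\kappa\delta)$, where
$\kappa=d\ln d_L/du$, and
\begin{equation}\label{eq:lin}
Z_3-Z_2=2N\big(\langle\psi\rangle\gamma+\langle\kappa\psi\rangle\delta\big).
\end{equation}
Angle brackets denote the average over mergers.

The estimator needs no rate model, but its error depends on the true rate. We
take the Madau--Dickinson shape \cite{Madau},
$R\propto(1+z)^{2.7}/\{1+[(1+z)/2.9]^{5.6}\}$, with $N=10^5$. This
corresponds to $R(0)\simeq70\ {\rm Gpc^{-3}yr^{-1}}$. Only to evaluate the
error integrals, we use the fits
\begin{equation}\label{eq:fits}
a=\xi^{-3},\qquad \frac{dN}{d\xi}=5N\xi^4,\qquad \kappa=\frac{1.8}{\xi}.
\end{equation}
Table~\ref{tab:fits} shows their accuracy.

\begin{table}[b]
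\caption{\label{tab:fits}Ratio of the exact benchmark functions to the fits
in Eq.~(\ref{eq:fits}).}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$z$ & 0.25 & 0.5 & 1 & 1.5 & 2\\
\colrule
$a$ & 0.82 & 1.02 & 1.03 & 0.95 & 0.88\\
$dN/d\xi$ & 1.13 & 0.85 & 1.00 & 1.13 & 1.04\\
$\kappa$ & 0.95 & 1.00 & 1.03 & 1.02 & 1.02\\
\end{tabular}
\end{ruledtabular}
\end{table}

We consider two windows:
\begin{equation}
{\rm I}:\ X_3=\xi(1-\xi),\qquad {\rm II}:\ X_3=(1-\xi)(\xi-\tfrac35).
\end{equation}
Window I has $\langle\psi\rangle=1/264$ and is used alone when $\mc$ is
known. Window II has $\langle\psi\rangle=1/4620$ and
$\langle\kappa\psi\rangle=0$, so it measures $H_0$ independently of $\mc$.
The value $3/5$ carries no prior information on the rate. For any other
rate, solving both equations $Z_3=Z_2$ for $H_0$ and $\mc$ selects the
appropriate combination of the two windows. In both cases
Eq.~(\ref{eq:lin}) gives
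\begin{equation}\label{eq:err}
\frac{\sigma(H_0)}{H_0}=\frac{\sqrt V}{2N\langle\psi\rangle}.
\end{equation}

To bound $V$, we replace each $S_b$ in the last factor of Eq.~(\ref{eq:var})
by its maximum $AS_0a$. This gives $\E[W^2|h]\le\sum_j\beta^jQ_j$, with
\begin{equation}
\beta=\beta_0+\beta_1Aa,\quad \beta_0=\frac1{S_0^2B},\quad
\beta_1=\frac{\sqrt2}{S_0B}.
\end{equation}
For $\sigma_0=10^{-11}$, $\beta_0=0.01279$ and $\beta_1=0.00835$. With the
scalar product $g_i\cdot g_j=\Gamma_{ij}=\int_0^1g_ig_j\,d\xi$,
differentiating Eq.~(\ref{eq:W}) yields
\begin{align}
Q_0&=\psi^2\big(A^3/\mu_3-A^2/\mu_2\big)^2,\nonumber\\
Q_1&=X_0^2\,\Big|\frac{A^2}{\mu_3}(2X_3g_0+X_0g_3)
-\frac{A}{\mu_2}(X_3g_0+g_2)\Big|^2,\nonumber\\
Q_2&=\Gamma_{00}|U|^2+(U\cdot g_0)^2,\nonumber\\
Q_3&=\big(2\Gamma_{00}^2\Gamma_{33}+4\Gamma_{00}\Gamma_{03}^2\big)/\mu_3^2,
\label{eq:Q}
\end{align}
where $U=A(X_3g_0+2X_0g_3)/\mu_3-g_2/\mu_2$. Empty segments correspond to
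$A=0$. The term $Q_0$ is the shot noise, with average
$v\langle\psi^2\rangle$, where
\begin{equation}\label{eq:v}
v=\frac{\mu_6}{\mu_3^2}-\frac{2\mu_5}{\mu_2\mu_3}+\frac{\mu_4}{\mu_2^2}
=1.565 .
\end{equation}

With Eq.~(\ref{eq:fits}), the filters are the polynomials
$g_i=-(\xi^3X_i)'$, and every average is a sum of integrals of powers of
$\xi$. We keep the lower limit $\xi=0.15$ in the integrals that would
otherwise diverge. Dropping it in the others changes the errors by about one
part in a hundred. Table~\ref{tab:budget} lists the intermediate values, and
Table~\ref{tab:main} gives the errors.

\begin{table}[t]
\caption{\label{tab:budget}Scalar products of the filters, and contributions
to the bound on $V$ for $\sigma_0=10^{-11}$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Window I & Window II\\
\colrule
$\Gamma_{00}$ & $6.349\times10^{-2}$ & $6.349\times10^{-2}$\\
$\Gamma_{03}$ & $6.349\times10^{-2}$ & $2.063\times10^{-2}$\\
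$\Gamma_{33}$ & $6.349\times10^{-2}$ & $8.635\times10^{-3}$\\
$\Gamma_{02}$ & $7.071\times10^{-3}$ & $2.309\times10^{-3}$\\
$\Gamma_{23}$ & $7.071\times10^{-3}$ & $8.80\times10^{-4}$\\
$\Gamma_{22}$ & $1.554\times10^{-3}$ & $1.687\times10^{-4}$\\
\colrule
$N\langle Q_0\rangle$ & 5.75 & 0.276\\
$N\langle\beta Q_1\rangle$ & 2.18 & 0.182\\
$N\langle\beta^2Q_2\rangle$ & 0.25 & 0.040\\
$N\langle\beta^3Q_3\rangle$ & 0.04 & 0.004\\
Empty segments & 1.87 & 0.202\\
\colrule
Total & 10.1 & 0.704\\
$2N\langle\psi\rangle$ & 758 & 43.3\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[t]
\caption{\label{tab:main}Errors on $H_0$ at $68\%$ confidence, with
$\Omega_M$ and $w$ fixed. The first row, from Table II of
Ref.~\cite{Capurri}, uses a one-parameter rate model and a different source
spectrum, and omits shot noise. The other rows allow an arbitrary rate and
include shot noise.}
\begin{ruledtabular}
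\begin{tabular}{lccc}
$\sigma_0$ & $10^{-11}$ & $5\times10^{-12}$ & $2.5\times10^{-12}$\\
\colrule
Mean spectrum, $\mc$ fitted & 6.5\% & 3.2\% & 1.6\%\\
Cumulants, $\mc$ fitted & 1.9\% & 1.4\% & 1.3\%\\
Cumulants, $\mc$ known & 0.42\% & 0.35\% & 0.33\%\\
\end{tabular}
\end{ruledtabular}
\end{table}

At $\sigma_0=10^{-11}$ and with $\mc$ fitted, the benchmark separates the
values $67.4$ and $73\ {\rm km\,s^{-1}Mpc^{-1}}$ at about $4\sigma$. The mean
spectrum cannot separate them at this sensitivity, even with a rate model
\cite{Capurri}. At lower noise the errors approach the shot-noise limit of
these windows, and the numerical advantage narrows.

Window I has $\langle\kappa\psi\rangle/\langle\psi\rangle=2.83$. By
Eq.~(\ref{eq:lin}) and the triangle inequality, the error on $\mc$ at
$\sigma_0=10^{-11}$ is at most $(1.9\%+0.42\%)/2.83\simeq0.8\%$. This is
weaker than the $0.2\%$ obtained in Ref.~\cite{Capurri} with a rate model.

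The results are easily rescaled, since all contributions to $V$ except that
of the empty segments are proportional to $N$. A rate three times lower,
close to the central value adopted in Ref.~\cite{Zhong}, gives errors on
$H_0$ of $4.2\%$ and $0.85\%$ at $\sigma_0=10^{-11}$. At fixed $B$ we also
have $S_0\propto f_c^{5/3}/\sigma_0$. A cutoff at $2$~kHz, closer to the
merger frequency of real neutron stars, therefore gives at least the same
precision if $\sigma_0$ is $5.4$ times smaller. Because the band moves to
lower frequencies, this corresponds to a strain noise power about four times
higher.

\section{Discussion and conclusions}\label{sec:disc}

We have shown that the background alone determines the expansion history,
with no model for the merger rate. Successive cumulant spectra weight the
same mergers by successive powers of $d_L^{-2}$, and the spectral peak sorts
those mergers in redshift. This removes the exact degeneracy that limits
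analyses of the mean spectrum \cite{Capurri,Cousins,Ferraiuolo}. The theorem
and the estimators of Section~\ref{sec:methods} hold for any spectral shape
and mass distribution that satisfy assumptions 1--3.

The numerical errors are less general. They refer to a single mass and a
sharp cutoff, and they rely on the fits in Eq.~(\ref{eq:fits}).
Table~\ref{tab:main} thus compares two idealized forecasts at the same noise
level, with different source models. A known width $\sigma_m$ of the mass
distribution causes no bias, because it enters the filters, but it raises the
variance. As a rough guide, which we do not claim as a bound, it scatters the
logarithm of the flux at fixed $y$ by $\varsigma=2\kappa\sigma_m$. This
multiplies $\mu_l$ by $e^{l(l-1)\varsigma^2/2}$ in Eq.~(\ref{eq:v}). For
$\sigma_m=0.05$ and $\kappa$ between $2.8$ and $4$, the shot-noise error grows
by a factor of $2$ to $3.5$. The errors at $\sigma_0=10^{-11}$ would then be
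roughly $4$--$5\%$ with $\mc$ fitted and below about $1\%$ with $\mc$ known.
With $\mc$ fitted, the numerical advantage at the two lower noise levels
would be lost, while the independence from the rate would remain. We have
proved that $\Omega_M$ and $w$ are determined, but we have not forecast their
errors.

Like spectral sirens, the method would be biased by unmodeled evolution of
the masses or by errors in the source spectrum, which depends on the equation
of state. We have also neglected lensing, other source populations,
calibration errors, correlated noise and errors in the removal of nearby
events. At the sensitivities considered here many mergers would be
individually detectable, and we do not claim to outperform a full likelihood
analysis of those events \cite{Taylor,Smith}. The cumulants offer an
independent measurement from the data products of a stochastic search, and
they return the merger history together with the cosmology.

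\end{document}
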